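\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{conj}[teor]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{oss}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prof}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title{Sharp estimates on the product of the Dirichlet and Neumann principal eigenvalues of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the infimum of $\abs{\Omega}^2\lambda_1(\Omega)\mu_1(\Omega)$ among convex planar domains is $\pi^2j_{1,1}^2/4$, and that thinning right triangles approach it. This solves a minimization problem of Ftouhi and Henrot and disproves their conjecture. The result follows from a new sharp inequality, $\mu_1(\Omega)>j_{1,1}^2r^2/\abs{\Omega}^2$, where $r$ is the inradius.
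\end{abstract}

\section{Introduction}

Given a bounded Lipschitz domain $\Omega\subset\R^2$, consider the Dirichlet and Neumann problems
\[
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\qquad\qquad
\begin{cases}
-\Delta u=\mu u&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega.
\end{cases}
\]
Their lowest positive eigenvalues are
\[
\lambda_1(\Omega)=\min_{u\in H^1_0(\Omega)\setminus\{0\}}\frac{\int_\Omega\abs{\nabla u}^2}{\int_\Omega u^2},
\qquad\qquad
\mu_1(\Omega)=\min_{\substack{u\in H^1(\Omega)\setminus\{0\}\\ \int_\Omega u=0}}\frac{\int_\Omega\abs{\nabla u}^2}{\int_\Omega u^2}.
\]
When a convex set of fixed area becomes long and thin, the first of them diverges and the second tends to zero. Ftouhi and Henrot \cite{FH} compared the two effects through the scale invariant product
\[
F(\Omega)=\abs{\Omega}^2\lambda_1(\Omega)\mu_1(\Omega),
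\]
and asked for its optimal bounds. They showed that $F$ has infimum $0$ and supremum $+\infty$ on general domains. On the class
\[
\K=\{\Omega\subset\R^2:\ \Omega\text{ non-empty, bounded, open and convex}\}
\]
they proved instead that
\begin{equation}\label{eq:FH}
\frac{\pi^4}{4}<F(\Omega)<9\pi^2j_{0,1}^2 .
\end{equation}
Here $j_{\nu,1}$ and $j'_{\nu,1}$ are the first positive zeros of the Bessel function $J_\nu$ and of its derivative. To our knowledge, the lower bound in \eqref{eq:FH} has not been improved since. On numerical evidence, they proposed the following answer.

\begin{conj}[Ftouhi, Henrot {\cite[Conjecture 2]{FH}}]\label{conj}
For every $\Omega\in\K$,
\[
\pi^2j_{0,1}^2<F(\Omega)\le\pi^2j_{0,1}^2(j'_{1,1})^2 .
\]
The left-hand side is approached by thinning rhombi, and the right-hand side is attained only by disks.
\end{conj}

We find the exact infimum of $F$ on $\K$, which is smaller than the conjectured one. The conjectured upper bound fails too, because the square violates it (Remark \ref{oss:counter}). We do not determine the maximum of $F$.

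Our starting point is the work of Acampora, Amato and Cristoforoni \cite{AAC} on the ratio between Neumann and Steklov eigenvalues. If the chords of a thin convex set have length $h(x)$, then $\lambda_1$ is close to $\pi^2/\max h^2$, while $\mu_1$ is close to the first positive eigenvalue $\mu_1(h)$ of $-(hv')'=\mu hv$ (see \cite{HM,Je}). The idea of \cite{AAC} is to take the fraction of area swept by the chords as the independent variable. In this variable $h^2$ becomes a function $k=\mathcal G(h)$ in
\[
\prof=\{k\in C([0,1]):\ k\text{ concave, non-negative, not identically zero}\},
\]
and $\abs{\Omega}^2\mu_1(h)$ becomes
\begin{equation}\label{eq:sigma}
\sigma_1(k)=\inf_{\substack{v\in H^1(0,1)\setminus\{0\}\\ \int_0^1v=0}}\frac{\int_0^1k\,(v')^2\,dm}{\int_0^1v^2\,dm}.
\end{equation}
On thin sets, then, $F$ behaves like $\pi^2\sigma_1(k)/\max k$. Since $\sigma_1$ is monotone in $k$, the competitors for the minimum are the triangles
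\[
\tau_\eta(m)=\min\Big\{\frac m\eta,\frac{1-m}{1-\eta}\Big\}\quad(0<\eta<1),\qquad \tau_0(m)=1-m,\qquad\tau_1(m)=m .
\]
By \cite[Section 3]{AAC}, $\sigma_1(\tau_\eta)$ increases from $j_{1,1}^2/4$ to $j_{0,1}^2$ as $\eta$ goes from $0$ to $1/2$. Rhombi correspond to $\eta=1/2$, and right triangles to $\eta=0$. Our main result is that no convex set, thin or not, goes below the value predicted by $\tau_0$.

\begin{teor}\label{teor:product}
For every $\Omega\in\K$,
\[
\abs{\Omega}^2\lambda_1(\Omega)\mu_1(\Omega)>\frac{\pi^2j_{1,1}^2}{4}.
\]
The constant is optimal, and it is approached by thinning right triangles.
\end{teor}

The constants in \eqref{eq:FH}, Theorem \ref{teor:product} and Conjecture \ref{conj} are about $24.35$, $36.23$ and $57.08$ respectively. All minimizing sequences are described in Proposition \ref{prop:rigidity}. We deduce the theorem from a purely geometric bound on the Neumann eigenvalue.

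\begin{teor}\label{teor:inradius}
If $\Omega\in\K$ has inradius $r$, then
\[
\mu_1(\Omega)>j_{1,1}^2\,\frac{r^2}{\abs{\Omega}^2},
\]
and the constant is optimal.
\end{teor}

Let $D$ denote the diameter. Theorem \ref{teor:inradius} is stronger than the Payne--Weinberger inequality $\mu_1\ge\pi^2/D^2$ \cite{PW} whenever $\abs{\Omega}<(j_{1,1}/\pi)\,rD$, and the gain tends to the factor $j_{1,1}^2/\pi^2\approx1.49$ on thinning triangles. For triangles the theorem follows from the inequality $\mu_1>j_{1,1}^2/D^2$ of Laugesen and Siudeja \cite{LS}. Other lower bounds for $\mu_1$, involving the width or an enclosing rectangle, can be found in \cite{ABF,WX,LSW}.

Our last result describes the unbounded part of the Blaschke--Santal\'o diagram studied in \cite{FH}. Its lower and upper boundaries are
\[
Y_-(t)=\inf_{\substack{\Omega\in\K\\ \abs{\Omega}\lambda_1(\Omega)=t}}\abs{\Omega}\mu_1(\Omega),
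\qquad\qquad
Y_+(t)=\sup_{\substack{\Omega\in\K\\ \abs{\Omega}\lambda_1(\Omega)=t}}\abs{\Omega}\mu_1(\Omega).
\]

\begin{teor}\label{teor:diagram}
Let $-\alpha=-2.338\ldots$ be the first zero of the Airy function. As $t\to+\infty$,
\[
Y_-(t)=\frac{\pi^2j_{1,1}^2}{4t}\bigg(1+\alpha\Big(\frac{\pi}{t}\Big)^{2/3}+o(t^{-2/3})\bigg),
\qquad
Y_+(t)=\frac{\pi^4}{t}\,(1+o(1)).
\]
\end{teor}

The results of \cite{AAC} concern the collapsed limit, so the main task is to make them effective on a fixed domain. Section \ref{sec:profile} contains two Hardy inequalities for concave profiles. In Section \ref{sec:neumann} we use them to compare $\mu_1(\Omega)$ with $\sigma_1(k)$ with an explicit error. This proves Theorem \ref{teor:inradius} when $\abs{\Omega}\ge7r^2$, and an estimate on the shortest curve that halves $\Omega$ covers the other sets. Theorems \ref{teor:product} and \ref{teor:diagram} are proved in Section \ref{sec:product}.

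\section{Notations and tools}

For $\Omega\in\K$ we write $A$ for the area, $r$ for the inradius, and $w$ for the minimal width, that is, the width of the narrowest strip containing $\Omega$. We abbreviate $j_0=j_{0,1}$ and $j_1=j_{1,1}$, and we use the numerical bounds
\[
5.78<j_0^2<5.79,\qquad14.68<j_1^2<14.69,\qquad(j'_{1,1})^2<3.4,\qquad\pi^2>9.86 .
\]

\begin{defi}
A set $\Omega\in\K$ is in \emph{normal position} if
\[
\Omega=\{(x,y):\ 0<x<L,\ a(x)<y<b(x)\},
\]
where $a,b:[0,L]\to[0,w]$ are continuous, $a$ is convex, $b$ is concave, and $a(x_0)=0$, $b(x_0)=w$ for some $x_0\in[0,L]$. In this case we set
\[
h=b-a,\qquad H(x)=\frac1A\int_0^xh,\qquad k=h^2\circ H^{-1},
\]
and we call $k$ the \emph{profile} of $\Omega$.
\end{defi}

Up to rescaling the interval $[0,L]$, the map $h\mapsto k$ is the operator $\mathcal G$ of \cite{AAC}.

\begin{lemma}\label{lem:position}
Every $\Omega\in\K$ can be brought into normal position by a rigid motion. In that position $k\in\prof$, $\max k=w^2$, and for a.e.\ $x\in(0,L)$
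\begin{equation}\label{eq:slopes}
k'(H(x))=2A\,h'(x),\qquad\qquad (a')^2+a'b'+(b')^2\le(h')^2 .
\end{equation}
\end{lemma}
\begin{proof}
Move $\Omega$ into the strip $\R\times(0,w)$. The support function of $\overline\Omega-\overline\Omega$ is at least $w$ on unit vectors, so this set contains the point $(0,w)$. Hence $\overline\Omega$ contains a vertical segment of length $w$, and a horizontal translation gives the normal position.

The first formula in \eqref{eq:slopes} is the chain rule, and it shows that $k'$ is non-increasing. Since $a$ has a minimum and $b$ has a maximum at the same point $x_0$, we have $a'b'\le0$. This gives the second formula.
\end{proof}

The following two facts are Proposition 4.1 and Theorem 1.2 of \cite{AAC}, written without normalizing $k$. Note that the first positive zero of $J_0'$ is $j_1$.

\begin{prop}\label{prop:AAC}
For every $k\in\prof$,
\begin{equation}\label{eq:hardy}
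\sigma_1(k)=\inf_{\Phi\in H^1_0(0,1)\setminus\{0\}}\frac{\int_0^1(\Phi')^2\,dm}{\int_0^1\Phi^2/k\,dm},
\end{equation}
and
\begin{equation}\label{eq:mean}
\sigma_1(k)\ge\frac{j_1^2}{2}\int_0^1k\,dm .
\end{equation}
\end{prop}

Testing \eqref{eq:sigma} with $\cos(\pi m)$ also gives
\begin{equation}\label{eq:pi}
\sigma_1(k)\le\pi^2\max k .
\end{equation}

\subsection{Other tools}

For every $\Omega\in\K$, the inequalities of Hersch \cite{He} and Blaschke (see \cite{YB}) state that
\begin{equation}\label{eq:classical}
\lambda_1(\Omega)\ge\frac{\pi^2}{4r^2},\qquad\qquad w\le3r .
\end{equation}
The quantities $A$, $r$, $\lambda_1$ and $\mu_1$ are continuous on $\K$ with respect to Hausdorff convergence (for the eigenvalues, see the proof of \cite[Theorem 3.1]{FH}).

Denote by $P(E;\Omega)$ the perimeter of $E$ relative to $\Omega$, and let
\[
C(\Omega)=\inf\Big\{\frac{P(E;\Omega)^2}{\abs{E}}:\ E\subset\Omega,\ 0<\abs{E}\le\frac A2\Big\}.
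\]
Part (i) of the next theorem is due to Cianchi \cite{Ci} (see also \cite[Section 2]{EFKNT}). Part (ii) is the planar linear case of the main result of Brandolini, Chiacchio and Trombetti \cite{BCT}.

\begin{teor}\label{teor:iso}
Let $\Omega\in\K$ have smooth boundary.
\begin{itemize}
\item[(i)] $C(\Omega)$ is attained by a set of area $A/2$ whose relative boundary is a segment or a circular arc, meeting $\partial\Omega$ orthogonally at both endpoints.
\item[(ii)] $\mu_1(\Omega)\ge j_0^2\,C(\Omega)/(2A)$.
\end{itemize}
\end{teor}

We obtain our Hardy inequalities by the classical method of supersolutions.

\begin{lemma}\label{lem:super}
Let $\psi>0$ be locally Lipschitz and $V\ge0$ be locally bounded on $(0,1)$. If $-\psi''\ge V\psi$ in the sense of distributions, then
\[
\int_0^1V\Phi^2\,dm\le\int_0^1(\Phi')^2\,dm\qquad\forall\,\Phi\in H^1_0(0,1).
\]
\end{lemma}
\begin{proof}
If $\Phi\in C_c^\infty(0,1)$, the test function $\Phi^2/\psi$ gives
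\[
\int_0^1V\Phi^2\le\int_0^1\psi'\Big(\frac{\Phi^2}{\psi}\Big)'=\int_0^1(\Phi')^2-\int_0^1\Big(\Phi'-\frac{\psi'}{\psi}\Phi\Big)^2 .
\]
The general case follows by density and Fatou's lemma.
\end{proof}

The supersolutions will be built from the functions $\Psi_c(t)=\sqrt t\,J_1(c\sqrt t)$, with $c>0$. The identities $(zJ_1)'=zJ_0$ and $J_0'=-J_1$ give
\begin{equation}\label{eq:Psi}
\Psi_c'(t)=\frac c2\,J_0(c\sqrt t),\qquad\qquad-\Psi_c''(t)=\frac{c^2}{4t}\,\Psi_c(t).
\end{equation}

\section{Hardy inequalities for concave profiles}\label{sec:profile}

The first inequality will control the error caused by the slope of $\partial\Omega$. It needs no bound on $k'$.

\begin{prop}\label{prop:slope}
For every $k\in\prof$ and every $\Phi\in H^1_0(0,1)$,
\[
\int_0^1\frac{(k')^2}{k}\,\Phi^2\,dm\le\frac{4\max k}{j_0^2}\int_0^1(\Phi')^2\,dm .
\]
\end{prop}
\begin{proof}
Let $c=j_0/\sqrt{\max k}$ and $\psi=\Psi_c\circ k$. On $(0,1)$ we have $0<c\sqrt k\le j_0$, so $\psi>0$ and $\Psi_c'(k)\ge0$. Since $k''$ is a non-positive measure, \eqref{eq:Psi} yields
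\[
-\psi''=-\Psi_c''(k)(k')^2-\Psi_c'(k)\,k''\ge\frac{c^2}{4}\,\frac{(k')^2}{k}\,\psi ,
\]
and Lemma \ref{lem:super} applies.
\end{proof}

The second inequality is a quantitative form of the monotonicity of $\eta\mapsto\sigma_1(\tau_\eta)$ proved in \cite{AAC}. We use the Pr\"ufer angle $\Theta:[0,j_1]\to[0,\pi]$, defined as the argument of $J_0+iJ_1$. It is smooth, it maps $(0,j_0)$ into $(0,\pi/2)$ and $(j_0,j_1)$ into $(\pi/2,\pi)$, and it satisfies
\begin{equation}\label{eq:prufer}
\Theta'(t)=1-\frac{\sin2\Theta(t)}{2t},\qquad\Theta(0)=0,\qquad\Theta'(0)=\frac12,\qquad\Theta(j_1)=\pi .
\end{equation}

\begin{lemma}\label{lem:angle}
For every $\kappa\in(0,1/2)$ there is $t_\kappa\in(0,1]$ such that
\[
\Theta(t)\le t-\kappa\min\{t,t_\kappa\}\quad\text{on }[0,j_0],
\qquad\qquad
\Theta(t)\le\pi-j_1+t\quad\text{on }[j_0,j_1].
\]
One can take $t_{1/3}=1$.
\end{lemma}
\begin{proof}
By \eqref{eq:prufer}, $\Theta'\le1$ on $[0,j_0]$ and $\Theta'\ge1$ on $[j_0,j_1]$. This gives the second estimate, and it reduces the first one to $\Theta(t)\le(1-\kappa)t$ on $[0,t_\kappa]$. The latter holds for small $t_\kappa$ because $\Theta'(0)=1/2$.

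For $\kappa=1/3$, suppose that $\Theta(t)=2t/3$ for a first $t\in(0,1]$. Then $\Theta'(t)\ge2/3$. On the other hand, $4t/3<\pi/2$, so
\[
\Theta'(t)=1-\frac{\sin(4t/3)}{2t}\le1-\frac{4}{3\pi}<\frac23,
\]
a contradiction.
\end{proof}

\begin{prop}\label{prop:tent}
For every $\kappa\in(0,1/2)$ there is $d_\kappa\in(0,1/4]$ such that, for all $k\in\prof$ and $\eta\in[0,1]$,
\begin{equation}\label{eq:tent}
\sigma_1(k)\ge\frac{j_1^2}{4}\Big(1+2\kappa\min\{\eta,1-\eta,d_\kappa\}\Big)k(\eta).
\end{equation}
One can take $d_{1/3}=1/4$. In particular, $\sigma_1(k)\ge\frac{j_1^2}{4}\max k$.
\end{prop}
\begin{proof}
Let $d_\kappa=t_\kappa/4$. By symmetry and continuity we may assume $0<\eta\le1/2$. Set
\[
d=\min\{\eta,d_\kappa\},\qquad s=j_1(1+\kappa d),\qquad p=s\eta,\qquad q=s(1-\eta).
\]
Concavity gives $k\ge k(\eta)\tau_\eta$, so it is enough to show that $\sigma_1(\tau_\eta)\ge s^2/4$.

We have $p\le9j_1/16<j_0$ and $q\le j_1(1+\eta/2)(1-\eta)<j_1$. We claim that
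\begin{equation}\label{eq:angles}
\Theta(p)+\Theta(q)\le\pi .
\end{equation}
If $q\le j_0$, both angles are at most $\pi/2$. If $q>j_0$, we use $j_1d\le\min\{p,t_\kappa\}$ and Lemma \ref{lem:angle} to get
\[
\Theta(p)+\Theta(q)\le(p-\kappa j_1d)+(\pi-j_1+q)=\pi .
\]

Now define
\[
\psi(m)=\begin{dcases}
\frac{\Psi_p(m/\eta)}{J_1(p)}&m\in(0,\eta],\\[4pt]
\frac{\Psi_q\big((1-m)/(1-\eta)\big)}{J_1(q)}&m\in[\eta,1).
\end{dcases}
\]
This function is positive and continuous. By \eqref{eq:Psi}, it solves $-\psi''=s^2\psi/(4\tau_\eta)$ on each side of $\eta$, and
\[
\psi'(\eta^-)-\psi'(\eta^+)=\frac s2\big(\cot\Theta(p)+\cot\Theta(q)\big).
\]
This quantity is non-negative by \eqref{eq:angles}. Hence $-\psi''\ge s^2\psi/(4\tau_\eta)$ in the sense of distributions, and we conclude by Lemma \ref{lem:super} and \eqref{eq:hardy}.
\end{proof}

\section{Minimization of the Neumann eigenvalue}\label{sec:neumann}

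In this section we prove Theorem \ref{teor:inradius}. We first compare $\mu_1(\Omega)$ with the eigenvalue of the profile. Comparisons of this kind go back to Jerison \cite{Je}; see also \cite{WX}. Here we need an error term that is quadratic in $w$ and has a small explicit constant, and the dual formula \eqref{eq:hardy} provides one.

\begin{prop}\label{prop:reduction}
Let $\Omega\in\K$ be in normal position, with profile $k$. Then
\begin{equation}\label{eq:red1}
\frac{A^2}{\sigma_1(k)}\le\frac1{\mu_1(\Omega)}\le\frac{A^2}{\sigma_1(k)}+\frac{w^2}{6}.
\end{equation}
If moreover $\mu_1(\Omega)\,w^2\le\frac{3}{10}\pi^2$, then
\begin{equation}\label{eq:red2}
\frac1{\mu_1(\Omega)}\le\frac{A^2}{\sigma_1(k)}+\frac{w^2}{12}.
\end{equation}
\end{prop}
\begin{proof}
If $v\in H^1(0,1)$ has zero mean, so does $u(x,y)=v(H(x))$ on $\Omega$, and
\[
\int_\Omega\abs{\nabla u}^2=\frac1A\int_0^1k\,(v')^2,\qquad\qquad\int_\Omega u^2=A\int_0^1v^2 .
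\]
This proves the first inequality in \eqref{eq:red1}.

For the other bounds, fix $\theta\in(0,1]$ and set
\[
M_\theta=\frac{A^2}{\sigma_1(k)}+\frac{w^2}{3j_0^2\theta}.
\]
We claim that every $u\in H^1(\Omega)$ with zero mean satisfies
\begin{equation}\label{eq:aniso}
\int_\Omega u^2\le M_\theta\int_\Omega\big(u_x^2+\theta u_y^2\big)+\frac{w^2}{\pi^2}\int_\Omega u_y^2 .
\end{equation}
By density we may take $u\in C^\infty(\overline\Omega)$. Let
\[
\bar u(x)=\int_0^1u\big(x,a(x)+zh(x)\big)\,dz,\qquad\qquad E=\int_0^Lh\,\bar u^2\,dx .
\]
The Poincar\'e inequality on the vertical chords gives
\begin{equation}\label{eq:vertical}
\int_\Omega u^2=E+\int_\Omega(u-\bar u)^2\le E+\frac{w^2}{\pi^2}\int_\Omega u_y^2 .
\end{equation}
To estimate $E$, define $g$ on $\Omega$ by $g(x,a+zh)=(1-z)a'+zb'$. Since $a',b'\in L^1(0,L)$, the function $\bar u$ is absolutely continuous. By differentiation and by \eqref{eq:slopes},
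\[
\bar u'=\frac1h\int_a^b(u_x+g\,u_y)\,dy,
\qquad\qquad
\frac1h\int_a^bg^2\,dy=\frac{(a')^2+a'b'+(b')^2}{3}\le\frac{(h')^2}{3}.
\]
The function $\varphi(x)=\int_0^xh\bar u$ vanishes at $0$ and at $L$. Integrating by parts,
\[
E=-\int_0^L\varphi\,\bar u'\,dx=-\int_\Omega\frac\varphi h\,(u_x+g\,u_y),
\]
and the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
E^2\le\int_0^L\frac{\varphi^2}{h}\Big(1+\frac{(h')^2}{3\theta}\Big)dx\ \int_\Omega\big(u_x^2+\theta u_y^2\big).
\end{equation}
We now change variables by $m=H(x)$. The function $\Phi=\varphi\circ H^{-1}$ belongs to $H^1_0(0,1)$, because $\Phi'=A\,\bar u\circ H^{-1}$, and $\int_0^1(\Phi')^2=AE$. From \eqref{eq:hardy}, \eqref{eq:slopes} and Proposition \ref{prop:slope} we obtain
\begin{gather*}
\int_0^L\frac{\varphi^2}{h}\,dx=A\int_0^1\frac{\Phi^2}{k}\,dm\le\frac{A^2}{\sigma_1(k)}\,E,\\
\int_0^L\frac{\varphi^2(h')^2}{h}\,dx=\frac1{4A}\int_0^1\frac{(k')^2}{k}\,\Phi^2\,dm\le\frac{w^2}{j_0^2}\,E .
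\end{gather*}
Thus \eqref{eq:CS} gives $E\le M_\theta\int_\Omega(u_x^2+\theta u_y^2)$, and \eqref{eq:aniso} follows from \eqref{eq:vertical}.

The choice $\theta=1$ proves the second inequality in \eqref{eq:red1}, since $\frac1{3j_0^2}+\frac1{\pi^2}<\frac16$.

Finally, let $\theta=7/10$, and suppose that $\mu=\mu_1(\Omega)$ satisfies $\mu w^2\le(1-\theta)\pi^2$. For a corresponding eigenfunction $u$,
\[
\int_\Omega u^2-\frac{w^2}{\pi^2}\int_\Omega u_y^2\ge\frac1\mu\int_\Omega\abs{\nabla u}^2-\frac{1-\theta}{\mu}\int_\Omega u_y^2=\frac1\mu\int_\Omega\big(u_x^2+\theta u_y^2\big).
\]
Comparing with \eqref{eq:aniso}, we find $1/\mu\le M_\theta$. As $3j_0^2\theta>12$, this proves \eqref{eq:red2}.
\end{proof}

\begin{oss}
Combining \eqref{eq:red1} with \eqref{eq:pi} and Proposition \ref{prop:tent}, we get
\[
\frac{A^2}{\pi^2w^2}\le\frac1{\mu_1(\Omega)}\le\frac{4A^2}{j_1^2w^2}+\frac{w^2}{6}.
\]
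The left inequality is due to Henrot, Lemenant and Lucardesi \cite{HLL}. The right one is a converse, and its leading constant is optimal on thinning right triangles.
\end{oss}

The next estimate is designed for sets that are not thin.

\begin{prop}\label{prop:fat}
For every $\Omega\in\K$,
\[
\mu_1(\Omega)\ge\frac{2j_0^2}{1-\frac{\pi r^2}{2A}}\;\frac{r^2}{A^2}.
\]
\end{prop}
\begin{proof}
By continuity we may assume that $\partial\Omega$ is smooth. Let $\Gamma$ be the curve given by Theorem \ref{teor:iso}(i), and let $\ell$ be its length. Then $C(\Omega)=2\ell^2/A$, and Theorem \ref{teor:iso}(ii) reads $\mu_1(\Omega)\ge j_0^2\ell^2/A^2$. It remains to prove that
\begin{equation}\label{eq:fence}
\ell^2\ge\frac{2r^2}{1-\frac{\pi r^2}{2A}} .
\end{equation}
The right-hand side is at most $4r^2$, since $\pi r^2\le A$. So we may assume $\ell<2r$. Then $\Gamma$ is not a segment, for otherwise $\Omega$ would lie in a strip of width $\ell$.

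Choose polar coordinates $(\varrho,\phi)$ in which $\Gamma=\{\varrho=R,\ \abs{\phi}<\beta\}$, so that $\ell=2\beta R$. By orthogonality, the tangent lines to $\partial\Omega$ at the endpoints of $\Gamma$ pass through the origin. Since $\Omega$ is convex and contains $\Gamma$, it follows that $\beta\le\pi/2$ and that $\Omega$ lies in the wedge $\{\abs{\phi}<\beta\}$. Therefore the two halves of $\Omega$ are $\Omega\cap B_R$ and $\Omega\setminus\overline{B_R}$, where $B_R=\{\varrho<R\}$. The first half is contained in a sector, and so
\begin{equation}\label{eq:inner}
\frac A2\le\beta R^2=\frac{\ell^2}{4\beta}.
\end{equation}

We now estimate the second half from below. The endpoints of $\Gamma$ are $(R\cos\beta,\pm e)$, where $e=R\sin\beta\le\ell/2<r$. Let $B\subset\Omega$ be a disk of radius $r$ and center $(x_1,y_1)$. The distances from this center to the two sides of the wedge add up to $2x_1\sin\beta$. Hence $x_1\ge r/\sin\beta>R\cos\beta$. The trapezoid whose bases are the chord of $\Gamma$ and the vertical diameter of $B$ has area
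\[
(r+e)(x_1-R\cos\beta)\ge\frac{(r+e)(r-e\cos\beta)}{\sin\beta}\ge\frac{r^2}{\sin\beta}-R^2\sin\beta\cos\beta .
\]
This trapezoid and the right half of $B$ do not overlap, and both lie in $\overline\Omega\cap\{x\ge R\cos\beta\}$. The part of $B_R$ in that half-plane has area $\beta R^2-R^2\sin\beta\cos\beta$. Subtracting it and using \eqref{eq:inner}, we obtain
\[
\frac A2\ge\frac{r^2}{\sin\beta}-\beta R^2+\frac{\pi r^2}{2}
\ge\frac{4r^2-\ell^2}{4\beta}+\frac{\pi r^2}{2}
\ge\frac{A\,(4r^2-\ell^2)}{2\ell^2}+\frac{\pi r^2}{2}.
\]
This is equivalent to \eqref{eq:fence}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:inradius}]
Let $\rho=r^2/A$ and $\mu=\mu_1(\Omega)$. If $\rho\ge1/7$, the inequality follows from Proposition \ref{prop:fat}, because
\[
\frac{2j_0^2}{1-\pi/14}>\frac{11.56}{0.776}>14.8>j_1^2 .
\]

Assume now that $\rho<1/7$, and put $\Omega$ in normal position. Let $x_1$ be the abscissa of the center of an inscribed disk of radius $r$, and let $\eta=H(x_1)$. The vertical chord through $x_1$ has length at least $2r$, and it leaves half of the disk on each side. Hence
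\[
k(\eta)\ge4r^2,\qquad\qquad\min\Big\{\eta,1-\eta,\frac14\Big\}\ge\frac{\pi\rho}{2}.
\]
Proposition \ref{prop:tent} with $\kappa=1/3$ gives both $\sigma_1(k)\ge j_1^2r^2(1+\pi\rho/3)$ and $\sigma_1(k)\ge j_1^2w^2/4$. Therefore
\[
\sigma_1(k)\ge j_1^2r^2Q,\qquad\text{where}\quad Q=\max\Big\{1+\rho,\frac{w^2}{4r^2}\Big\}.
\]
By \eqref{eq:classical}, we have $1+\rho\le Q\le9/4$.

Suppose, for a contradiction, that $\mu\le j_1^2r^2/A^2$. Then
\[
\mu w^2\le4j_1^2Q\rho^2\le\frac{9j_1^2}{49}<2.7<\frac3{10}\pi^2 .
\]
So \eqref{eq:red2} applies, and it yields
\[
1\le\frac{\mu A^2}{\sigma_1(k)}+\frac{\mu w^2}{12}\le\frac1Q+5Q\rho^2 .
\]
The last expression is convex in $Q$. At $Q=9/4$ it is at most $\frac49+\frac{45}{196}<1$. At $Q=1+\rho$ it equals
\[
1-\frac{\rho}{1+\rho}\big(1-5\rho(1+\rho)^2\big),
\]
which is less than $1$ because $5\rho(1+\rho)^2\le320/343$. This contradiction proves the inequality.

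For optimality, consider the right triangles
\[
T_\eps=\{0<x<1,\ 0<y<\eps x\}.
\]
The function $J_0(j_1x)$ has zero mean on $T_\eps$, and its Rayleigh quotient is $j_1^2$. Thus
\begin{equation}\label{eq:triangle}
\mu_1(T_\eps)\le j_1^2 .
\end{equation}
For these triangles $A/r$ is the semiperimeter, which tends to $1$ as $\eps\to0$.
\end{proof}

\section{Product \texorpdfstring{$\lambda\mu$}{lambda mu}}\label{sec:product}

\begin{proof}[Proof of Theorem \ref{teor:product}]
The inequality is the product of Theorem \ref{teor:inradius} and Hersch's inequality in \eqref{eq:classical}.

For every $d\in(0,1)$, the triangle $T_\eps$ has area $\eps/2$ and contains the rectangle $(1-d,1)\times(0,\eps(1-d))$. By domain monotonicity of $\lambda_1$ and by \eqref{eq:triangle},
\begin{equation}\label{eq:Ftriangle}
F(T_\eps)\le\frac{\pi^2j_1^2}{4}\bigg(\frac1{(1-d)^2}+\frac{\eps^2}{d^2}\bigg).
\end{equation}
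The choice $d=\eps^{2/3}$ shows that $F(T_\eps)\to\pi^2j_1^2/4$ as $\eps\to0$.
\end{proof}

\begin{oss}\label{oss:counter}
Both inequalities in Conjecture \ref{conj} fail on explicit sets. With $\eps=1/16$ and $d=1/8$, the factor in parentheses in \eqref{eq:Ftriangle} is less than $1.56$, while $4j_0^2/j_1^2>1.57$. Hence $F(T_{1/16})<\pi^2j_0^2$. For a square,
\[
F=2\pi^4>19.7\,\pi^2>\pi^2j_0^2(j'_{1,1})^2 .
\]
\end{oss}

We turn to the behaviour of $F$ on thinning sets. From now on we rescale so that $w=1$. In normal position we have $L\ge1$ and $L/2\le A\le L$, so a sequence is thinning exactly when $A\to+\infty$.

\begin{lemma}\label{lem:thin}
Let $\Omega_n\in\K$ be in normal position, with minimal width $1$, area $A_n$ and profile $k_n$. Then $A_n\lambda_1(\Omega_n)\to+\infty$ if and only if $A_n\to+\infty$. In that case
\begin{equation}\label{eq:thin}
\lambda_1(\Omega_n)\to\pi^2,\qquad\qquad F(\Omega_n)=\lambda_1(\Omega_n)\,\sigma_1(k_n)\big(1+O(A_n^{-2})\big).
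\end{equation}
\end{lemma}
\begin{proof}
We omit the index $n$. The set $\overline\Omega$ contains a triangle with base $\{x_0\}\times[0,1]$, whose third vertex lies in $\R\times[0,1]$ at horizontal distance at least $L/2\ge A/2$ from the base. For every $d\in(0,1)$, this triangle contains a rectangle with sides $1-d$ and $dA/2$. Since $\Omega$ lies in a strip of width $1$, we get
\[
\pi^2\le\lambda_1(\Omega)\le\pi^2\bigg(\frac1{(1-d)^2}+\frac{4}{d^2A^2}\bigg).
\]
As $A\ge1/2$, this proves the assertions on $\lambda_1$. The formula for $F$ follows from \eqref{eq:red1} and \eqref{eq:pi}.
\end{proof}

\begin{prop}\label{prop:rigidity}
Let $\Omega_n$ be as in Lemma \ref{lem:thin}. Then $F(\Omega_n)\to\pi^2j_1^2/4$ if and only if $A_n\to+\infty$ and, after reflecting some of the sets, $k_n\to\tau_0$ in $L^1(0,1)$.
\end{prop}
\begin{proof}
Suppose that $F(\Omega_n)\to\pi^2j_1^2/4$. If $A_n$ were bounded along a subsequence, the corresponding sets would be uniformly bounded and would have inradius at least $1/3$. A further subsequence would then converge to a set of $\K$ with $F=\pi^2j_1^2/4$, contrary to Theorem \ref{teor:product}. So $A_n\to+\infty$, and $\sigma_1(k_n)\to j_1^2/4$ by \eqref{eq:thin}.

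After a reflection, $k_n$ attains its maximum value $1$ at some $\eta_n\le1/2$, and \eqref{eq:tent} forces $\eta_n\to0$. Since $k_n\ge\tau_{\eta_n}$, inequality \eqref{eq:mean} gives
\[
\int_0^1\abs{k_n-\tau_{\eta_n}}=\int_0^1k_n-\frac12\le\frac{2\sigma_1(k_n)}{j_1^2}-\frac12\longrightarrow0 .
\]
Thus $k_n\to\tau_0$ in $L^1(0,1)$.

Conversely, let $A_n\to+\infty$ and $k_n\to\tau_0$ in $L^1(0,1)$. The function $J_0(j_1\sqrt{1-m})$ is smooth on $[0,1]$ and has zero mean. Using it in \eqref{eq:sigma}, we get $\limsup_n\sigma_1(k_n)\le j_1^2/4$. We conclude by \eqref{eq:thin} and Theorem \ref{teor:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:diagram}]
By \eqref{eq:thin} and \eqref{eq:pi}, we have $\limsup_{t\to+\infty}tY_+(t)\le\pi^4$. The rectangle with sides $1$ and $L\ge1$ has $t=\pi^2(L+1/L)$ and $F=\pi^4(1+L^{-2})$. This proves the formula for $Y_+$.

For the upper bound on $Y_-$, take the circular sector of radius $1$ and opening $\pi/\nu$, with $\nu\ge1$. It has $A=\pi/(2\nu)$ and $\lambda_1=j_{\nu,1}^2$, and the radial test function $J_0(j_1\varrho)$ shows that $\mu_1\le j_1^2$. Recall from \cite[\S10.21]{DLMF} that
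\[
j_{\nu,1}=\nu+2^{-1/3}\alpha\,\nu^{1/3}+O(\nu^{-1/3}).
\]
The quantity $t=A\lambda_1$ is continuous in $\nu$ and asymptotic to $\pi\nu/2$, so it takes every large value. Moreover,
\[
tY_-(t)\le\frac{\pi^2j_1^2}{4}\Big(\frac{j_{\nu,1}}{\nu}\Big)^2=\frac{\pi^2j_1^2}{4}\bigg(1+\alpha\Big(\frac\pi t\Big)^{2/3}+o(t^{-2/3})\bigg).
\]

For the lower bound on $Y_-$, consider any sequence as in Lemma \ref{lem:thin} with $t=A\lambda_1\to+\infty$, and omit the index. Set
\[
S=\frac{4\sigma_1(k)}{j_1^2}\ge1,\qquad\qquad\delta=(\pi A)^{-2/3}.
\]
By \eqref{eq:thin}, $\delta$ is asymptotic to $(\pi/t)^{2/3}$. Since $A^{-2}=o(\delta)$, it suffices to prove that
\begin{equation}\label{eq:goal}
\liminf\frac1\delta\bigg(\frac{S\lambda_1(\Omega)}{\pi^2}-1\bigg)\ge\alpha .
\end{equation}

Fix $N>0$, $\gamma\in(0,1)$ and $\kappa\in(\gamma/2,1/2)$, and let
\[
V_N(s)=\begin{cases}N&s\le0,\\ \min\{\gamma s,N\}&s>0.\end{cases}
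\]
We claim that, for large $A$ and after a reflection, there is $x_1\in\R$ such that
\begin{equation}\label{eq:potential}
\frac{S}{h(x)^2}\ge1+\delta\,V_N\Big(\frac{x-x_1}{A\delta}\Big)\qquad\forall\,x\in(0,L).
\end{equation}
This is clear outside the set $I=\{x\in(0,L):S/h^2<1+N\delta\}$, because $V_N\le N$. If $I$ is not empty, it is an interval $(x_1,x_2)$, by the concavity of $h$. Proposition \ref{prop:tent} with $\eta=H(x)$ gives
\[
\frac{S}{h^2}\ge1+2\kappa\min\{H,1-H,d_\kappa\}.
\]
As soon as $N\delta<2\kappa d_\kappa$, it follows that $\min\{H,1-H\}<d_\kappa\le1/4$ on $I$. Since $I$ is connected, after a reflection we have $H<d_\kappa$ on $I$. Also $h>(1+N\delta)^{-1/2}$ on $I$. Thus, for $x\in I$ and $A$ large,
\[
\frac{S}{h(x)^2}\ge1+2\kappa H(x)\ge1+\frac{2\kappa\,(x-x_1)}{A\sqrt{1+N\delta}}\ge1+\frac{\gamma\,(x-x_1)}{A},
\]
which proves \eqref{eq:potential}.

Let $u$ be the first Dirichlet eigenfunction, with $\int_\Omega u^2=1$, extended by zero to $\R^2$. On each vertical chord, $\int u_y^2\,dy\ge\pi^2h^{-2}\int u^2\,dy$. Since $S\ge1$, we get
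\[
\frac{S\lambda_1(\Omega)}{\pi^2}\ge\int_\Omega\Big(\frac{u_x^2}{\pi^2}+\frac{S}{h^2}\,u^2\Big).
\]
Insert \eqref{eq:potential} and use the variable $s=(x-x_1)/(A\delta)$ on each horizontal line. As $\pi^2A^2\delta^3=1$, we find
\[
\frac{S\lambda_1(\Omega)}{\pi^2}\ge1+\delta\,e_N,
\qquad\text{where}\quad
e_N=\inf_{\substack{f\in H^1(\R)\\ \int f^2=1}}\int_\R\big((f')^2+V_Nf^2\big)\,ds .
\]

Finally, let $N\to+\infty$. The first Dirichlet eigenvalue of $-d^2/ds^2+\gamma s$ on $(0,+\infty)$ is $\gamma^{2/3}\alpha$, so $e_N\le\gamma^{2/3}\alpha$. Consequently, almost minimizers $f_N$ are bounded in $H^1(\R)$ and, for every $R>0$, they satisfy
\[
\int_{-\infty}^0f_N^2\le\frac{C}{N},\qquad\qquad\int_R^{+\infty}f_N^2\le\frac{C}{\min\{\gamma R,N\}},
\]
with $C$ independent of $N$ and $R$. Along a subsequence, they converge in $L^2(\R)$ to a function of norm $1$ that vanishes on $(-\infty,0]$. Lower semicontinuity then gives $e_N\to\gamma^{2/3}\alpha$. Letting $\gamma\to1$, we obtain \eqref{eq:goal}.
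\end{proof}

\end{document}
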